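# Granular surface flow in a rotating drum without an assumed velocity profile: an exact solution and its closure relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Depth-averaged theories of granular surface flows are closed by postulating the shape of the velocity profile. This postulate is removed here for the steady flow in a rotating drum with frictional side walls. In the limit of fine grains, the depth-resolved thin-layer equations are solved exactly in the whole layer. The shear rate of a material element is proportional to the time it has spent flowing, and all trajectories are rescaled copies of a single one. The profile is parabolic at the upstream end and exactly linear at the center, with a gradient that is computed. The closure relations follow explicitly, and they are not functions of thickness and slope alone. The solution is unique, and regular solutions for any increasing friction law of bounded slope converge to it as the grain size decreases. For grains of any size, the central surface velocity obeys a bound that is independent of the friction law and optimal within 0.3%.

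## I. INTRODUCTION

A heap tilted beyond its angle of repose does not move as a whole. A thin layer runs over a solid bed, and the two continuously exchange grains. Averaging the conservation laws across this layer gives Saint-Venant equations, which must be closed by expressions for the mean velocity, the momentum flux and the force.

Early theories prescribed the velocity profile [1–4]. Bonamy, Daviaud and Laurent [5] measured it in a narrow drum and found it linear, with a constant gradient $\dot\gamma$. For a layer of thickness $R$ they deduced $\langle u\rangle=\dot\gamma R/2$ and $\langle u^2\rangle=\dot\gamma^2R^2/3$, and they identified a side wall contribution to the force. It was found later that the gradient is not universal [6] and that Coulomb friction on the walls controls the thickness [7,8]. Combined with the $\mu(I)$ rheology [9], this friction determines the profile of a uniform flow [8].

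The flow in a drum is not uniform, since grains are entrained in one half and deposited in the other. The closest earlier theory is that of Hung, Stark and Capart [10], built on [11] and extended in [12]. It adds a kinetic energy balance to those of mass and momentum, and predicts a slow regime dominated by local dissipation and a fast regime dominated by inertia. It keeps a profile of fixed shape, an approximation that is uncontrolled in the fast regime. For drums without side walls, Oba and Otsuki [13] recently derived fine-grain scaling laws, but not the scaling functions. To our knowledge, no exact solution of the depth-resolved equations with inertia has been given for the drum.

We give such a solution for the fast, or fine-grain, limit. Section II states the equations and section III the conditions imposed by the drum. The velocity field is found in section IV, and the thickness, slope and closure relations in section V. Section VI treats grains of finite size. The results are compared with earlier closures in section VII. The longer proofs are in the appendix.

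## II. THEORETICAL FRAME: DEPTH-RESOLVED DESCRIPTION

Consider a half-filled drum of radius $L$, gap $e$ and rotation speed $\Omega$. Let $x$ run downhill along the free surface, of local angle $\theta(x)$, and let $z$ be the depth below it. The downhill velocity is $u$ and the shear rate is $\gamma=-u_z\ge0$.

We adopt the width-averaged model of [8,10,11]. The density $\rho$ is constant and the pressure is $p=\rho g'z$, where $g'=g\cos\theta_s$ and $\tan\theta_s=\mu_s$ is the static friction coefficient. Each wall exerts a stress $\mu_wp$. The internal shear stress is $\mu p$, where $\mu$ is a smooth function of the inertial number $\gamma d/\sqrt{g'z}$ for grains of diameter $d$. We only require $\mu(0)=\mu_s$ and $0<\mu'\le b$. The momentum balance is

$$\frac{Du}{Dt}=g'(\tan\theta-\mu_s)-kz-\partial_z\big[g'z(\mu-\mu_s)\big],\qquad k=\frac{2\mu_wg'}{e}.\tag{1}$$

Define

$$t_c=(k\Omega)^{-1/3},\qquad R_c=\Omega Lt_c,\qquad \delta=\frac{kR_c}{g'},\qquad \varepsilon=\frac{b\,d}{R_c}\sqrt{\frac{L}{\delta R_c}}.\tag{2}$$

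Equation (1) is the leading-order balance for $R_c/L\ll\delta\ll1$, that is, for a thin layer in a narrow drum with a slope close to $\theta_s$. The free surface and the bed then have the same slope at leading order. All the results below are statements about this model.

We measure $x$, $z$, time and $u$ in units of $L$, $R_c$, $t_c$ and $L/t_c$, and set $\tan\theta-\mu_s=\delta S(x)$ and $\mu-\mu_s=\delta m$. Then

$$\frac{Du}{Dt}=S-z-f,\qquad f=\partial_z[z\,m(I)],\qquad I=\frac{\gamma}{\sqrt z},\tag{3}$$

with $m(0)=0$ and $0<m'\le\varepsilon$. The parameter $\varepsilon$ is proportional to $d\,\Omega^{-4/3}$, and is equivalent to the dimensionless rotation rate of [10]. The **fine-grain limit** $\varepsilon=0$ is Coulomb friction, $m=f=0$.

## III. CONDITIONS IMPOSED BY THE DRUM

The bed rotates rigidly, so the flow rate in the layer $0<z<R(x)$ is

$$Q=R\langle u\rangle=\tfrac12(1-x^2),\qquad -1<x<1.\tag{4}$$

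The functions $u$, $R$ and $S$ are all unknown. At the bed, $u=0$ and the stress is at its threshold, $m=0$. Integrating (3) across the layer gives the Saint-Venant momentum equation

$$\frac{dM}{dx}=F=SR-\tfrac12R^2,\qquad M=R\langle u^2\rangle .\tag{5}$$

Following von Mises (see [14]), we replace $z$ by the stream function $\psi=\int_0^zu\,dz$. The streamline $\psi$ crosses the bed on the circle of radius $r=\sqrt{1-2\psi}$. It enters the layer at $x=-r$ and leaves at $x=r$. The layer is the known domain $\mathcal D=\{|x|<1,\ 0<\psi<Q\}$.

From now on, $x$-derivatives are taken at fixed $\psi$, so that $Du/Dt=uu_x$. We have $z_\psi=1/u$ and $\gamma=-(u^2/2)_\psi$. Differentiating (3) with respect to $\psi$ eliminates the slope:

$$\gamma_x=\frac1u+f_\psi,\qquad \frac{u^2}{2}=\int_\psi^{Q}\gamma\,d\psi' .\tag{6}$$

For $\varepsilon>0$, the condition $m=0$ means $\gamma=0$ along the whole bed. For $\varepsilon=0$, we must require instead that the bed does not yield. In the bed there is no acceleration and the wall force is at most $z$. The stress just below $z=R$ therefore stays under its threshold only if $S\le R$. Since $u^2/2$ vanishes along the bed, (3) gives there $S-R=uu_x=Q'\gamma=-x\gamma$. Thus, for every $\varepsilon\ge0$,

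$$\gamma=0\quad\text{on the bed for }x<0.\tag{7}$$

We call **regular flow** a classical solution of (6) with these boundary conditions and the following properties:

- $u>0$ in $\mathcal D$, and $1/u$ and $\gamma_x$ are integrable on $\mathcal D$;
- $\gamma\ge0$ is bounded, is $C^1$ in $\mathcal D$, and is continuous up to the boundary except possibly at $(\pm1,0)$ and $(0,\frac12)$;
- if $\varepsilon>0$, $I$ is bounded on each section, so that $\gamma=0$ at the free surface.

These assumptions are qualitative. No bound uniform in $\varepsilon$ is assumed.

## IV. MICROSCOPIC SCALE: TRAJECTORIES AND VELOCITY PROFILE

Take $\varepsilon=0$. Since $dx/u=dt$ along a streamline, (6) and (7) say that *the shear rate of an element equals the time $t$ elapsed since it left the bed*. In physical units, $\gamma=kt$. Wall friction grows with depth, so it shears the material at a constant rate, and nothing relaxes this shear.

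The velocity at a point is then determined by the streamlines below it. The bed, $x=\pm r$, is invariant under dilations of $(x,r)$. This suggests trajectories of the form $x=rX(t)$ with a single function $X$. We define it by

$$\dot X^2-X\ddot X=t,\qquad X(0)=-1,\quad X(T)=1,\quad \dot X(0)=\dot X(T)=0,\tag{8}$$

where $T$ is unknown. Appendix A constructs an increasing $C^2$ solution, smooth except at the time $t_*$ where $X=0$. It satisfies

$$\dot X(t_*)=\sqrt{t_*},\qquad \ddot X(t_*)=\frac1{\sqrt{t_*}},\qquad 1.891<t_*<1.901,\qquad 2.88<T<2.91.\tag{9}$$

Moreover $\ddot X$ changes sign only once, at a time later than $t_*$.

*The flow in the fine-grain limit is*

$$\boxed{\ u_0=r\dot X(t),\qquad \gamma_0=t,\qquad\text{where } X(t)=x/r.\ }\tag{10}$$

To check this, note that $\partial_\psi=-r^{-1}\partial_r$, $\partial_rt=-X/(r\dot X)$ and $\partial_xt=1/(r\dot X)$. Hence

$$\partial_x\gamma_0=\frac1{u_0},\qquad -\partial_\psi\frac{u_0^2}{2}=\dot X^2-X\ddot X=t=\gamma_0 .$$

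On the bed $u_0=0$, and $t=0$ on its upstream half. So (6) and (7) hold. The flow is regular, since $0\le\gamma_0\le T$ and $\iint_{\mathcal D}dx\,d\psi/u_0=T/2$. Its uniqueness is established in section VI.

The depth is recovered from (3). Let $t_s(x)$ be defined by $X(t_s)=x$. The acceleration is $r\ddot X$, and the free surface is $r=1$, so

$$S=\ddot X(t_s),\qquad z=\ddot X(t_s)-r\ddot X(t).\tag{11}$$

This agrees with $z_\psi=1/u_0$, because the derivative of (8) is

$$\dot X\ddot X-X\dddot X=1.\tag{12}$$

Equations (10) and (11) give the profile on every section. Three properties follow.

**At the center the profile is exactly linear.** All elements cross $x=0$ at the same age $t_*$. There $u_0=r\sqrt{t_*}$ and $z=(1-r)/\sqrt{t_*}$, so $u_0=t_*(R-z)$ with $R=1/\sqrt{t_*}$. In physical units,

$$\boxed{\ u=\gamma_c(R-z),\qquad \gamma_c=t_*\Big(\frac{k^2}{\Omega}\Big)^{1/3},\qquad R=\frac{L}{\sqrt{t_*}}\Big(\frac{\Omega^2}{k}\Big)^{1/3}.\ }\tag{13}$$

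The gradient depends neither on the grain size nor on the drum radius.

**In the downstream half the profile stays close to linear.** The shear rate lies between $t_*$ and $T$ throughout this half. It tends to $T$ at all depths as $x\to1$.

**At the upstream end the profile is parabolic.** For small $t$, $X=-1+t^3/6+O(t^6)$. Near $x=-1$ this gives $u_0\sim t^2/2$ and $R-z\sim t$, so $u_0\sim(R-z)^2/2$.

## V. MACROSCOPIC SCALE: THICKNESS, SLOPE AND CLOSURE RELATIONS

The bed is $r=|x|$. Upstream it corresponds to $t=0$, where $\ddot X=0$. Downstream it corresponds to $t=T$, where $\ddot X=-T$. Writing $x_+=\max(x,0)$ and $u_s$ for the surface velocity, (11) gives

$$u_s=\dot X(t_s),\qquad S=\ddot X(t_s),\qquad R=S+Tx_+ .\tag{14}$$

The condition $S\le R$ holds everywhere.

In the upstream half $R=S$, which in physical units reads $\tan\theta-\mu_s=2\mu_wR/e$. This is twice the excess slope of a uniform flow of the same thickness, obtained from $F=0$ [7,8]. Downstream, $S$ changes sign and reaches $-T$ at $x=1$, so the surface is S-shaped. Since $S=(u_s^2/2)'$, its integral vanishes: the mean slope is exactly $\mu_s$.

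*The closure relations are*

$$\boxed{\ \langle u\rangle=\frac{1-x^2}{2(S+Tx_+)},\qquad R\langle u^2\rangle=\frac{u_s}{3}+\frac{xS^2-T^2x_+^3}{6},\qquad F=\frac{S^2-T^2x_+^2}{2}.\ }\tag{15}$$

The first and third follow from (4), (5) and (14). For the second, we have $u_s'=S/u_s$, and (12) gives $xS'=S-1/u_s$. The derivative of the proposed expression is therefore

$$\frac{S}{3u_s}+\frac{S^2}{6}+\frac S3\Big(S-\frac1{u_s}\Big)-\frac{T^2x_+^2}{2}=F .$$

The expression is continuous and vanishes at $x=-1$, so it equals $M$ by (5).

These relations involve $x=-dQ/dx$, which is the local deposition rate. Some such additional variable is unavoidable: *no relation $\langle u\rangle=\Phi(R,\theta)$ can hold, even within a single drum at a single speed.*

Indeed, differentiating (12) gives $X^{(4)}=\ddot X^2/X$, which is negative for $0<t<t_*$. By (12), $\dddot X(0)=1$. By (9), $\ddot X^2/X$ has a non-integrable singularity at $t_*$, so $\dddot X\to-\infty$ there. Hence $R=S$ rises from zero to a maximum in the upstream half and then decreases to $R(0)$. Each value between $R(0)$ and this maximum is taken on two sections. These have the same thickness and the same slope, but different flow rates, because $Q$ is strictly increasing for $x<0$.

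The effect is large. The truncated series $X\approx-1+t^3/6-t^6/360$ places the maximum $R\approx1.08$ at $x\approx-0.53$. It shows that the central thickness $R\approx0.73$ also occurs at $x\approx-0.93$, where the mean velocity is about seven times smaller.

## VI. GRAINS OF FINITE SIZE

Two results hold for every friction law allowed in section II.

The first does not require $\varepsilon$ to be small. *Every regular flow, for any $\varepsilon\ge0$, satisfies*

$$u_s(x)^3\le3(1-x^2)^{3/4}\int_{-1}^x(1-\xi^2)^{1/4}d\xi .\tag{16}$$

The reason is that internal friction can only reduce the squared shear rate transported through a section (appendix B). At $x=0$ the right-hand side is $\frac32\sqrt\pi\,\Gamma(5/4)/\Gamma(7/4)=2.622\ldots$. In physical units,

$$u_s(0)<1.379\,L\,(k\Omega)^{1/3}.\tag{17}$$

The flow (10) has $u_s(0)=\sqrt{t_*}>1.375$. The constant in (17) therefore cannot be lowered by more than 0.3%.

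The second result justifies setting $\varepsilon=0$. This is a singular limit, since $\gamma_0$ vanishes neither at the free surface nor on the downstream bed. *There is an absolute constant $C$ such that every regular flow with $0\le\varepsilon\le1$ satisfies*

$$\sup_{\mathcal D}\,|u^2-u_0^2|\le C\,\varepsilon^{1/40}.\tag{18}$$

*In particular, (10) is the only regular flow for $\varepsilon=0$.*

The proof is in appendix C. It follows that the momentum flux $\int u\,d\psi$ converges uniformly to its value in (15). The depth $\int_0^\psi d\psi'/u$ of every streamline $\psi<Q$ also converges, so the central profile tends to (13). The same holds for the thickness defined by any fixed positive velocity threshold.

Three points remain open. The exponent in (18) comes from the proof and is probably far from optimal. The depth at which $u$ vanishes exactly is not controlled. Finally, we have not proved that regular flows exist for $\varepsilon>0$: (16) and (18) are a priori results, valid for all those that do.

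## VII. DISCUSSION

The exact solution measures the error made by fixing the shape of the profile. For a linear friction law, the uniform flow has $u=\langle u\rangle\phi(\zeta)$, with $\zeta=z/R$ and $\phi=\frac76(2-5\zeta^{3/2}+3\zeta^{5/2})$. The moments of $\phi$ are $\beta=\int\phi^2=77/48$, $\alpha=\int\phi^3\approx2.938$ and $\int\zeta\phi=5/18$. Applied to (3) at $\varepsilon=0$, the method of [10,11] gives the momentum and energy balances

$$\Big(\frac{\beta Q^2}{R}\Big)'=SR-\frac{R^2}{2},\qquad \Big(\frac{\alpha Q^3}{2R^2}\Big)'=SQ-\frac5{18}RQ .$$

Eliminating $S$ gives

$$(Q^{j}R^{-3})'=\frac{2\,Q^{j-2}}{3(\alpha-\beta)},\qquad j=\frac{9\alpha-12\beta}{2(\alpha-\beta)}\approx2.70 .$$

One integration from $x=-1$ yields $R(0)\approx0.88$. The closures compare as follows.

| | Constant gradient [5] | Fixed shape, $\varepsilon=0$ | Exact, $\varepsilon=0$ |
|---|---|---|---|
| Central thickness $R/R_c$ | needs a measured $\dot\gamma$ | 0.88 | 0.73 |
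| $u_s/\langle u\rangle$ at the center | 2 | 7/3 | 2 |
| $\langle u^2\rangle/\langle u\rangle^2$ at the center | 4/3 | 77/48 | 4/3 |
| $\langle u^2\rangle/\langle u\rangle^2$ at the upstream end | 4/3 | 77/48 | 9/5 |

The exponents in (13) follow from dimensional analysis and belong to the fast regime already identified in [10]. The new information is the velocity field itself, with its constants. The fixed-shape method overestimates both the central thickness and the central shape factor by about 20%.

The first two relations of Bonamy et al. become exact at the center of the drum in this limit, with $\dot\gamma=\gamma_c$ predicted rather than measured. They cannot be extended to the whole layer. Their wall force, which is collisional and cubic in $R$, is replaced here by the Coulomb force of [7,8].

The solution should not be read as a quantitative account of their experiment. With the illustrative values $\mu_w=0.2$ and $b=1$, their fastest run has $\varepsilon\approx0.4$ and $\delta\approx1$. Equation (13) would give about $140\ \mathrm{s^{-1}}$, against the measured $34\ \mathrm{s^{-1}}$. A test requires much finer grains. It could use the law $\gamma_c\propto\Omega^{-1/3}$, or the position of the thickest section, about halfway up the upstream half.

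The model neglects creep, dilatancy and variations across the gap. In addition, $S'$ diverges logarithmically at $x=0$, so terms absent from (1) should round the surface in a small neighborhood of the center.

## VIII. CONCLUSION

The depth-resolved equations for steady flow in a narrow drum have been solved exactly in the fine-grain limit. The whole flow is generated by the ordinary differential equation (8). A linear profile appears at the center because all elements reach it at the same age. The closure relations are explicit and cannot be reduced to functions of thickness and slope. The solution is unique and is the limit of regular flows for every increasing friction law of bounded slope. Its central surface velocity is, within 0.3%, the largest that any such law allows. Existence at finite grain size and the first correction in $\varepsilon$ are the natural next questions.

## APPENDIX

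### A. Determination of the trajectory

Where $X\neq0$, the function $y=-\ln|X|$ turns (8) into $\ddot y=te^{2y}$, with $y=\dot y=0$ at $t=0$ and at $t=T$. We use one comparison rule. For $\ddot y=c(t)e^{2y}$ with zero initial data and $c\ge0$, increasing $c$ increases $y$. This holds because every Picard iterate increases.

**Upstream branch.** The polynomial $P=1-t^3/6+t^6/360$ satisfies

$$\dot P^2-P\ddot P=t\,(1+t^9/21600).$$

Its first positive zero is at $t^3=q=30-\sqrt{540}=6.7620\ldots$. Put $\lambda^3=1+q^3/21600=1.0143\ldots$. Up to their blow-up, $-\ln P(t)$ solves the equation with a coefficient at least $t$, and $-\ln P(t/\lambda)$ with a coefficient at most $t$. Hence $y$ blows up at a time $t_*$ with $q\le t_*^3\le\lambda^3q<6.86$. This gives the bounds on $t_*$ in (9). We set $X=-e^{-y}$ on $[0,t_*)$.

**Downstream branch.** With $\sigma=T-t$, we solve $y_{\sigma\sigma}=(T-\sigma)e^{2y}$ from zero data, and call $\Delta(T)$ the blow-up time. We need $T-\Delta(T)=t_*$.

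For the coefficient $ce^{-2\nu\sigma}$, the solution is

$$e^{-y}=e^{-\nu\sigma}\big(\cos\omega\sigma+\tfrac\nu\omega\sin\omega\sigma\big),\qquad\omega^2=c-\nu^2 .$$

It blows up at

$$\Delta_0(c,\nu)=\frac{\pi/2+\arcsin(\nu/\sqrt c)}{\sqrt{c-\nu^2}}.$$

Let $2.88\le T\le2.91$. Then $T-\sigma\ge1.6$ for $\sigma\le1.28$, so $\Delta\le\Delta_0(1.6,0)<1.25$. It follows that $y_\sigma^2\ge1.6(e^{2y}-1)$. The time spent above a high level of $y$ is thus uniformly small, and $\Delta$ is continuous in $T$. It is non-increasing by comparison.

- For $T=2.88$, the inequality $T-\sigma\le Te^{-\sigma/T}$ gives $\Delta\ge\Delta_0(T,1/(2T))>0.991$. So $T-\Delta<1.889<t_*$.
- For $T=2.91$, we have $T-\sigma\ge Te^{-0.44\sigma}$ on $[0,1.01]$. This gives $\Delta\le\Delta_0(T,0.22)<1.006$. So $T-\Delta>1.904>t_*$.

Exactly one $T$ in the interval therefore satisfies $T-\Delta=t_*$. We set $X=e^{-y}$ on $(t_*,T]$.

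**Junction.** On both branches $\dot X>0$ for $0<t<T$, and (12) reads $\frac{d}{dt}(\ddot X/X)=-X^{-2}$. Hence

$$\ddot X=-X\int_0^tX^{-2}dt'\quad(t<t_*),\qquad \ddot X=-TX+X\int_t^TX^{-2}dt'\quad(t>t_*).$$

In both integrals $|X(t)|\le|X(t')|$. Dominated convergence then gives $X\ddot X\to0$ as $t\to t_*$, and (8) gives $\dot X\to\sqrt{t_*}$. By l'Hôpital's rule, $\ddot X\to1/\sqrt{t_*}$ from both sides. So $X$ is $C^2$.

Finally, $\ddot X>0$ on $(0,t_*]$, and $\ddot X/X$ decreases from $+\infty$ to $-T$ on $(t_*,T]$. Thus $\ddot X$ changes sign exactly once.

### B. Determination of the velocity bound

First let $\varepsilon>0$. Define $\Lambda(I)=\int_0^I\xi\,m'(\xi)\,d\xi$ and $B=Im-\Lambda/2$. Since $0\le\Lambda\le Im$, we have $0\le\sqrt z\,B\le\gamma m$. From $\gamma=\sqrt z\,I$ and $f=m+zm'I_z$,

$$\gamma_zf=D+\partial_z(\sqrt z\,B),\qquad D=z^{3/2}m'I_z^2+\frac{\Lambda}{4\sqrt z}\ge0 .$$

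For almost every $x$, $f$ is bounded on the section, because $f_\psi=\gamma_x-1/u$ is integrable. Also $\gamma$ vanishes at both ends of the section. For any Lipschitz weight $w(\psi)\ge0$, two integrations by parts therefore give

$$\int_0^Qw\gamma f_\psi\,d\psi\le-\int_0^RwD\,dz+\int_0^Q|w_\psi|\,\gamma\,(|f|+m)\,d\psi .\tag{B1}$$

Let $Z=\frac12\int_0^Q\gamma^2d\psi$. Multiply (6) by $\gamma$, use (B1) with $w=1$, and note that $\int\gamma\,d\psi/u=u_s$. This gives

$$Z'+\int_0^RD\,dz\le u_s,\qquad Z(-1)=0.\tag{B2}$$

The same inequality holds for $\varepsilon=0$, with $D=0$. In that case the boundary term $\frac12Q'\gamma^2$ vanishes for $x<0$ by (7) and is non-positive for $x>0$.

Put $s=Q-\psi$. The Cauchy–Schwarz inequality in (6) gives

$$u^4\le8sZ.\tag{B3}$$

Hence $Z'\le(8QZ)^{1/4}$, and so $Z^{3/4}\le\frac34\int_{-1}^x(8Q)^{1/4}d\xi$. Inserting this in (B3) at $s=Q$ proves (16). It also gives the bounds

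$$Z<3,\qquad u<2,\qquad \iint D\,dz\,dx\le4 .$$

We also need to know that the viscous force is small. Since $m\le\varepsilon I$, integrating $(m^2)'=2mm'$ gives $m^2\le2\varepsilon\Lambda$. Together with $f^2\le2m^2+2\varepsilon z^2m'I_z^2$, this shows that $m^2$ and $f^2$ are both at most $16\varepsilon\sqrt z\,D$.

As $u$ decreases with depth, $uz\le\psi\le\frac12$, and so $u\sqrt z\le1$. Using $d\psi=u\,dz$, we obtain, in the norm of $L^2(\mathcal D)$,

$$\|f\|\le8\sqrt\varepsilon,\qquad\|m\|\le8\sqrt\varepsilon .\tag{B4}$$

### C. Determination of the distance to the exact solution

We estimate a weighted distance between shear rates. This is the relative entropy method [15], applied to hydrostatic flows by Brenier [16]. The weight and the identity (C1) are specific to the present problem. Below, $C$ and $c$ are positive absolute constants, and $0<\kappa\le1$.

**Comparison functions.** Set

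$$v=\sqrt{u_0^2+\kappa^2},\qquad a=\int_{-r}^x\frac{dx'}{v}.$$

Then $vv_\psi=-\gamma_0$ and $0\le a\le\gamma_0\le T$. Differentiating $a$ gives

$$a_\psi=-\frac1{r\kappa}+\int_{-r}^x\frac{\gamma_0}{v^3}\,dx',\qquad |a_\psi|\le\frac1{r\kappa}+\frac{T^2}{\kappa^2}.$$

Since $\iint_{\mathcal D}r^{-2}dx\,d\psi=2$, we have $\|a_\psi\|\le C\kappa^{-2}$.

The behavior of $X$ at its endpoints gives $u_0\ge c\,r\,t^2(T-t)$. Therefore

$$0\le\gamma_0-a=\int_0^t\Big(1-\frac{u_0}{v}\Big)dt'\le\int_0^T\min\Big(1,\frac{\kappa^2}{u_0^2}\Big)dt'\le C\sqrt{\kappa/r}.$$

Using $uu_\psi=-\gamma$ and $vv_\psi=-\gamma_0$, direct expansion gives

$$v(\gamma-a)\Big(\frac1u-\frac1v\Big)=\frac12\partial_\psi(u-v)^2-\frac{a(u-v)^2}{uv}+(\gamma_0-a)\Big(1-\frac uv\Big)\le\frac12\partial_\psi(u-v)^2+\gamma_0-a.\tag{C1}$$

**Weight.** Let $V$ be the maximum of $v$ on the part of the streamline between its entry and the current point. Since $\dot X$ has a single maximum, $V=v$ before it and $V^2=\kappa^2+r^2\max\dot X^2$ after it. Thus $-C/\kappa\le V_\psi\le0$, and $v/V$ is non-increasing in $x$. Define

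$$\chi=\min\Big(1,\frac{r^2-x_+^2}{2\kappa^2}\Big),\qquad n=\frac{\psi\chi}{V},\qquad w=nv .$$

Then $0\le w\le\frac12$, $w_x\le0$ and $|w_\psi|\le C\kappa^{-2}$. The weight vanishes at the free surface and on the downstream bed.

Let $H(x)=\frac12\int_0^Qw(\gamma-a)^2d\psi$. By (6), $(\gamma-a)_x=1/u-1/v+f_\psi$, and $\gamma=a=0$ at entry. We integrate along streamlines and use $w_x\le0$ and (C1). This gives

$$H(x)\le\iint\frac n2\,\partial_\psi(u-v)^2+\iint n(\gamma_0-a)+\iint w(\gamma-a)f_\psi ,\tag{C2}$$

where the integrals extend over the part of $\mathcal D$ upstream of $x$.

**First term.** Integrate by parts in $\psi$. The only boundary contribution comes from the upstream bed, where $u=0$ and $v=V=\kappa$. It is at most $\kappa/4$.

The remainder is $-\frac12\iint n_\psi(u-v)^2$. We have $n_\psi\ge0$ except in the strip where $\chi<1$. In this strip $n_\psi\ge-1/(2\kappa^2V)$ and $s<\kappa^2$. By (B3) and $u_0^2\le2Ts$, it follows that $(u-v)^2\le C\kappa$ there.

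The strip has width at most $\kappa^2$ in $\psi$. Each section therefore contributes at most $C\kappa\sup(1/V)$.

- For $x>0$, we have $V\ge\kappa$ and $V\ge r\sqrt{t_*}\ge x$. So $V\ge\sqrt{\kappa x}$, and these sections contribute at most $C\sqrt\kappa$.
- For $x<0$, the strip exists only where $|x|<\sqrt2\,\kappa$. Since $V\ge\kappa$, these sections contribute at most $C\kappa$.

**Second term.** We have $n\le1/u_0$, $dx/u_0=dt$ and $|d\psi|=r\,dr$. This term is at most $CT\int_0^1\sqrt{\kappa/r}\;r\,dr\le C\sqrt\kappa$.

**Third term.** It vanishes if $\varepsilon=0$. Otherwise, (B1), (B4) and $Z<3$ give

$$\iint w\gamma f_\psi\le C\kappa^{-2}\sqrt\varepsilon .$$

The product $wa$ vanishes at both ends of every section. Hence

$$-\iint waf_\psi=\iint(wa)_\psi f\le C\kappa^{-2}\sqrt\varepsilon .$$

Collecting the three terms, we obtain for every $x$

$$H(x)\le C\big(\sqrt\kappa+\kappa^{-2}\sqrt\varepsilon\big).\tag{C3}$$

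**Return to the velocity.** Let $\kappa^2\le\eta\le1$. Where $\psi\ge\eta$ and $s\ge\eta$, we have $\chi=1$ and $w\ge c\,\eta\sqrt s$. Indeed, $v/V=1$ before the maximum of $\dot X$. After it, $x>0$, so $u_0^2\ge2t_*s$, while $V\le C$. The integral of $1/w$ over this part of a section is thus at most $C/\eta$.

Now write

$$\frac{u^2-u_0^2}{2}=\int_\psi^Q\big[(\gamma-a)-(\gamma_0-a)\big]\,d\psi' .$$

The two end intervals, $\psi'<\eta$ and $Q-\psi'<\eta$, contribute at most $C\sqrt\eta$, because $Z<3$ and $a\le T$. On the rest of the section we apply the Cauchy–Schwarz inequality with weight $w$ to $\gamma-a$. The integral of $\gamma_0-a$ is at most $C\sqrt\kappa$. Therefore

$$|u^2-u_0^2|\le C\big(\sqrt\eta+\sqrt{H/\eta}+\sqrt\kappa\big).$$

If $\varepsilon=0$, let $\kappa\to0$ and then $\eta\to0$. By (C3), $u=u_0$. If $\varepsilon>0$, choose $\kappa=\varepsilon^{1/5}$ and $\eta=\varepsilon^{1/20}$. Then $H\le C\varepsilon^{1/10}$, and (18) follows.
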